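\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\eop}{\hfill $\Box$\vspace{.1in}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\cc}{{\bf C}}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\Ga}{{\bf G}_a}
\newcommand{\TT}{{\bf T}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Vv}{{\cal V}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Uu}{{\cal U}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Ii}{{\cal I}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Ff}{{\cal F}}
\newcommand{\Bb}{{\cal B}}
\newcommand{\Xx}{{\cal X}}
\newcommand{\Yy}{{\cal Y}}
\newcommand{\ha}{\mathfrak{a}}
\newcommand{\hb}{\mathfrak{b}}
\newcommand{\hc}{\mathfrak{c}}
\newcommand{\hj}{\mathfrak{j}}
\newcommand{\HH}{{\rm H}}
\newcommand{\RG}{{\bf R}\Gamma}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ann}{\operatorname{Ann}}
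\newcommand{\uHom}{\underline{Hom}}
\newcommand{\parthead}[1]{\bigskip\begin{center}{\Large\bf #1}\end{center}}
\newcommand{\sechead}[1]{\begin{center}{\large\bf #1}\end{center}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Nonabelian cohomology with mixed Hodge coefficients}

{\small\noindent
{\bf Abstract}---Katzarkov, Pantev and Simpson conjectured that the cohomology $\uHom(X_M,\Vv)$ of a smooth projective variety $X$, with coefficients in a nonabelian mixed Hodge structure $\Vv$, is again a nonabelian mixed Hodge structure. They proved this when $\Vv$ is the complexified $2$-sphere. We prove the conjecture for every connected $\Vv$, with no condition on the fundamental group, and we show that it is false without connectedness. For arbitrary $\Vv$ such that the cohomology stack is geometric, the only axiom which can fail is flatness of the Hodge filtration, and passing to the flat subfiltration repairs it.}

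\medskip
\noindent
{\bf Introduction}\newline
{\bf Part I: The weight filtration}\newline
{\sc Conventions; Annihilator ideals and lifting; The obstruction map; Degeneration}\newline
{\bf Part II: Connected coefficients}\newline
{\sc The tangent complex; Geometricity; Formal completions; Formal constancy of the coefficients; Flatness}\newline
{\bf Part III: A counterexample}

\parthead{Introduction}

Mixed Hodge theory was extended from cohomology to homotopy by Morgan \cite{Morgan} and Hain \cite{Hain}. In order to treat higher homotopy together with a large fundamental group, Katzarkov, Pantev and Simpson \cite{KPS} introduced {\em nonabelian mixed Hodge structures} (namhs). A namhs is a geometric $n$-stack with a Hodge filtration, a weight filtration whose associated-graded is linear, and a real Betti counterpart. There are six axioms. Conditions ${\bf Str}$ and ${\bf MHC}$ make the associated-graded a mixed Hodge complex. Conditions ${\bf A1}$, ${\bf A2}$, ${\bf A3}$ control the non-flatness of the weight filtration, and ${\bf Fl}$ says that the Hodge filtration is flat.

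The purpose of these axioms is expressed by Conjecture 1 of \cite{KPS}: for a connected smooth projective variety $X$ and a namhs $\Vv$, the nonabelian cohomology
$$
\Hh=\uHom(X_M,\Vv)
$$
should be a namhs. The main theorem of that paper, its Theorem 10, is the case where $\Vv$ is the complexified $2$-sphere. It is also shown there that ${\bf Str}$ and ${\bf MHC}$ pass to $\Hh$, and that $\Hh$ is geometric if $\Vv$ is connected and its fundamental group is a flat linear group scheme.

Later work has put Hodge structures on the schematic homotopy type of $X$: see Katzarkov-Pantev-To\"en \cite{KPT} and Pridham \cite{Pridham}, the second of which explains the relation with \cite{KPS}. In another direction, Eyssidieux-Simpson \cite{ES} and Lef\`evre \cite{Lefevre}, following Goldman-Millson \cite{GM}, construct mixed Hodge structures on complete local rings of representation varieties. Boutchaktchiev \cite{Bou} considers coefficient stacks with two homotopy groups. As far as we know, the conjecture itself has remained open. Our first result proves it for all connected coefficients, where as in \cite{KPS} ``connected'' means that the relative sheaf $\pi_0$ is trivial.

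\begin{theorem}\label{connected}
If $X$ is a connected smooth projective variety and $\Vv$ is a connected namhs, then $\Hh=\uHom(X_M,\Vv)$ is a namhs.
\end{theorem}

Geometricity of $\Hh$ is part of the conclusion, and the fundamental group sheaf of $\Vv$ is not required to be representable. The theorem covers every simply connected $\Vv$. For an example at the other extreme, let $G$ be a real linear algebraic group, and deform it to the normal cone at the identity. The classifying stack of the resulting group scheme is a connected namhs, with the Lie algebra of type $(0,0)$. We get a namhs on the whole moduli stack of flat $G_{\cc}$-bundles on $X$.

For general coefficients we determine which axioms are inherited.

\begin{theorem}\label{general}
Let $X$ be as above and let $\Vv$ be any namhs. Suppose that $\Hh$ is a linearized pre-namhs, that is, that its total stack is geometric. Then $\Hh$ satisfies ${\bf A1}$, ${\bf A2}$, ${\bf A3}$, ${\bf Str}$ and ${\bf MHC}$, and its Hodge filtration is flat on an open neighborhood of $Gr^W(\Hh)$. If the Hodge filtration is replaced by its canonical flat subfiltration, then $\Hh$ becomes a namhs.
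\end{theorem}

The replacement changes neither the weight-filtered de Rham and Betti stacks nor the linearization. The geometricity hypothesis is presupposed by the wording of the conjecture; we do not prove it for general disconnected $\Vv$. The replacement cannot be avoided:

\begin{theorem}\label{counter}
There is a namhs $\Vv$ with smooth total stack such that, for every connected smooth projective $X$ of positive dimension, $\uHom(X_M,\Vv)$ is a linearized pre-namhs which does not satisfy ${\bf Fl}$. Thus Conjecture 1 of {\rm\cite{KPS}} is false as stated.
\end{theorem}

For the sphere, \cite{KPS} writes down equations for $\Hh$. We avoid equations. Obstruction theory gives a surjection from a sheaf of Hodge structures onto the new torsion in the structure sheaf of $\Hh$. We then apply the argument by which Deligne proves degeneration of the weight spectral sequence at $E_2$ \cite{Deligne}. The first differential is a morphism of Hodge structures, which gives ${\bf A3}$. The later ones lower the weight and vanish, which gives ${\bf A1}$. The analogy between ${\bf A1}$ and degeneration at $E_2$ is pointed out in \cite{KPS}.

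This leaves flatness away from the associated-graded. For connected $\Vv$, a second use of Deligne's argument shows that the Hodge filtration of $\Vv$ is a formally constant family. For constant coefficients we use harmonic bundles and relative Malcev homotopy types in the manner of \cite{KPT} and \cite{Pridham}. When the coefficient stack is $BG$ with $G$ reductive, this last step is due to Simpson \cite[\S 9]{santacruz}.

\parthead{Part I: The weight filtration}
\sechead{Conventions}

We use the definitions of \cite{KPS}. In particular geometric $n$-stacks are of finite type and very presentable: at closed points $\pi_1$ is affine, and the higher $\pi_i$ are vector sheaves \cite{relativeLie}. The Dold-Puppe functor is written $DP$. Fix a connected smooth projective variety $X$ and a point $x\in X$.

Put $S=\Spec\cc[t,\lambda]$, so that ${\cal A}_{wt}\times{\cal A}_{hod}=S/\Gm^2$. We replace a stack over this quotient by its pullback to $S$, keeping the action. Thus $V\to S$ and $H\to S$ denote the bifiltered total stacks of $\Vv$ and $\Hh$. A subscript $0$ on a stack denotes restriction to $S_0=\{t=0\}$. The grading given by the first $\Gm$ is called the {\em $w$-degree}. It is normalized so that $t$ has degree $1$ and $Gr^W_k$ has degree $k$.

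For an $S$-scheme $Z$ let $\Xx_Z$ be the pullback of $X_{Hod}$ to $Z$, and write $\Xx_R$ if $Z=\Spec R$. This is the quotient of $X\times Z$ by a formal groupoid, and its cohomology is computed by the de Rham complex with differential $\lambda d$ \cite[\S\S 8, 10]{aaspects}. A point of $H(Z)$ is an $S$-morphism $\Xx_Z\to V$ which is {\em semistable} at the closed points of $Z$ where $\lambda=0$. By this we mean that the map to $\pi_0$ is constant, and that the Higgs bundles associated to representations of $\pi_1$ are semistable with vanishing rational Chern classes.

The Betti part of $\Hh$, its linearization, and the analytic equivalence $\zeta_{\Hh}$ between the Betti and de Rham parts are constructed in \cite{KPS} for any $\Vv$. The equivalence is induced by $\zeta_{\Vv}$ and $\zeta_X:X_{DR}^{\rm an}\to X_B^{\rm an}$. As explained in the proof of \cite[Theorem 6]{KPS}, $\Hh$ is a linearized pre-namhs as soon as $H$ is geometric.

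A {\em split structure of shift $s$} is a graded real vector space $M=\bigoplus M_w$ in which $M_w$ is a direct sum, possibly infinite, of pure Hodge structures of weight $w+s$. We use the same letter for the complexification. The Hodge decomposition identifies the Rees module of $F$ with $M[\lambda]$. The following is the observation behind Deligne's degeneration theorem.

\begin{lemma}\label{weights}
Let $M$ and $M'$ be split structures of shifts $s$ and $s+1$. Let $u:M[\lambda]\to M'[\lambda]$ be $\cc[\lambda]$-linear, equivariant for the second $\Gm$, and real at $\lambda=1$. Suppose it lowers the $w$-degree by $r\geq1$. If $r=1$, then $u$ is the scalar extension of a morphism of Hodge structures. If $r\geq2$, then $u=0$.
\end{lemma}
{\em Proof:} The map is determined by its value at $\lambda=1$, which preserves $F$ and hence $\overline F$. It sends $M^{p,q}$ into $F^p\cap\overline F{}^q$ of a structure of pure weight $p+q+1-r$. This is the $(p,q)$ part if $r=1$, and zero if $r\geq2$.
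\eop

Let $L_i=\HH^{-i}(LGr^W(\Vv))$, a split structure of shift $-i$, and put $L=\bigoplus L_i[i]$. By ${\bf Str}$ and \cite[Lemma 5]{KPS} we have $V_0=DP(L\otimes\Oo_{S_0})$. The splitting is unique up to homotopy, hence compatible with the real structure. Over $S_0$ every morphism from $X_{Hod}$ to $V$ is semistable, because $\pi_0$ and $\pi_1$ are vector spaces. Hodge theory for $X$ therefore gives
\begin{equation}\label{linear}
H_0=S_0\times\prod_{j\geq0}K(P^{-j},j),\qquad
P^j=\bigoplus_i\HH^{i+j}(X)\otimes L_i .
\end{equation}
The cohomology of $X$ has $w$-degree zero, so $P^j$ is a split structure of shift $j$. This is conditions ${\bf Str}$ and ${\bf MHC}$ for $\Hh$, as in \cite[Corollary 21]{KPS}. We put
$$
P=P^0,\qquad Q=P^1,\qquad A=\Sym(P^*).
$$
The projection $H_0\to\Spec A[\lambda]$ is relatively connected. Pullback along it identifies finite $A[\lambda]$-modules with the coherent sheaves on which $\pi_1$ acts trivially, a class which is closed under subquotients. We use this identification, and its analogue for $V_0$, without further comment.

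\sechead{Annihilator ideals and lifting}

For a geometric stack $Y\to S$, let $\Kk_Y\subset\Oo_Y$ be the kernel of $t$. The annihilator ideal $\Ann_m(Y)$ is the image of $\ker(t^m)$ in $\Oo_{Y_0}$; in particular $\Ann_0=0$. Division by $t^m$ gives, for $m\geq0$,
\begin{equation}\label{graded}
\frac{t^m\Oo_Y}{t^{m+1}\Oo_Y}\cong\frac{\Oo_{Y_0}}{\Ann_m},\qquad
\frac{\Kk_Y\cap t^m\Oo_Y}{\Kk_Y\cap t^{m+1}\Oo_Y}\cong\frac{\Ann_{m+1}}{\Ann_m}.
\end{equation}
We recall the remaining axioms, stating them for $\Vv$.
\newline
${\bf A1}$: $\Ann_m(V)=\Ann_1(V)$ for all $m\geq1$. This implies that $\Kk_V$ maps isomorphically onto $\Ann_1(V)$ \cite[Lemma 3]{KPS}.
\newline
${\bf A2}$: $\Ann_1(V)$ vanishes along the zero section of $V_0$.
\newline
${\bf A3}$: the filtered ideal $I\subset\Sym(L_0^*)$ whose Rees module is $\Ann_1(V)$ is a sub-mixed Hodge structure. By strictness, this means that $I$ is real and stable under the Hodge decomposition, and that $\Ann_1(V)=I[\lambda]$.
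\newline
${\bf Fl}$: $\Oo_V$ has no $\lambda$-torsion.

Conditions ${\bf A1}$ and ${\bf A2}$ are also imposed on the Betti stack. There they follow from the versions above, by the analytic equivalence and faithful flatness of analytification.

A {\em test extension} is a surjection $R'\to R$ of finitely generated $\cc[t,\lambda]$-algebras in which $t$ is nilpotent, whose kernel $J$ satisfies $J^2=tJ=0$. Given $y\in Y(R)$, define
$$
\delta_y:y^*\Kk_Y\longrightarrow J
$$
by pulling a function back to $R$, lifting it to $R'$, and multiplying by $t$. The result does not depend on the lift.

Suppose that $Y_0$ is smooth over $S_0$, as is the case for $V$ and $H$. Let $U=\Spec O\to Y$ be a smooth chart. The projection from the $t$-adic completion $\widehat O$ to $O/tO$ has a section over $\cc[\lambda]$. Hence
\begin{equation}\label{chart}
\widehat O=\Phi/t\ha,\qquad \Phi=(O/tO)[[t]],\qquad \Kk_Y(U)=\ha/t\ha
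\end{equation}
for an ideal $\ha\subset\Phi$.

\begin{lemma}\label{lifting}
If $Y_0$ is smooth over $S_0$, then $y$ lifts to $R'$ \'etale locally if and only if $\delta_y=0$.
\end{lemma}
{\em Proof:} If $y$ lifts, we can use the lifted point to compute $\delta_y$, and we get zero. Conversely, locally $y$ comes from a homomorphism $O\to R$. Since $O/tO$ is smooth, the induced map $\Phi\to R$ lifts to $\varphi:\Phi\to R'$. For $a\in\ha$ we have $\varphi(ta)=\delta_y(a)$. If $\delta_y=0$ then $\varphi$ factors through $\widehat O$.
\eop

\sechead{The obstruction map}

For the rest of Part I we assume that $H$ is geometric. Let $ev:H\to V$ be evaluation at $x$, and let $\Ii\subset\Kk_H$ be the image of $ev^*\Kk_V$. By (\ref{linear}) the map $H_0\to V_0$ is projection on a factor, so it is flat. It follows from ${\bf A1}$ for $V$ that $ev^*\Kk_V\to\Oo_{H_0}$ is injective. Therefore
\begin{equation}\label{old}
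\Ii\cap t\Oo_H=0,\qquad\text{and the image of $\Ii$ in $\Oo_{H_0}$ is $(IA)[\lambda]$.}
\end{equation}
A pair consisting of a test extension $R'\to R$ and a point $h\in H(R)$ is {\em admissible} if $\delta_{ev(h)}=0$. Equivalently, $\delta_h$ factors through $h^*(\Kk_H/\Ii)$.

\begin{lemma}\label{class}
An admissible pair determines a class $ob(h)\in Q\otimes J$, natural in the pair, which vanishes if and only if $h$ lifts to $H(R')$. There is a class with the same properties on the Betti side. For artinian pairs over $\lambda=1$, the two classes correspond under $\zeta_{\Hh}$.
\end{lemma}
{\em Proof:} We first show that $h:\Xx_R\to V$ lifts locally. On $X\times\Spec R$, the obstruction of Lemma \ref{lifting} is a map $h^*\Kk_V\to\Oo_X\otimes J$. By ${\bf A1}$ the sheaf $\Kk_V$ is pulled back from $L_0\times S_0$. The morphism $X\times\Spec(R/tR)\to L_0$ is constant along $X$, so $h^*\Kk_V=\Oo_X\otimes ev(h)^*\Kk_V$. As $\HH^0(X,\Oo_X)=\cc$, our map is determined by its value at $x$. That value is $\delta_{ev(h)}=0$.

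Now let $\Spec\Lambda'\to\Xx_{R'}$ be flat over $R'$; the nerve of the formal groupoid is a union of such schemes. Put $\Lambda=\Lambda'\otimes_{R'}R$, $\Lambda_0=\Lambda/t\Lambda$ and $J_\Lambda=\Lambda\otimes_RJ$. Then
$$
\Lambda'\times_\Lambda\Lambda'\cong\Lambda'\times_{\Lambda_0}(\Lambda_0\oplus J_\Lambda).
$$
A geometric stack takes these fiber products, which are along nilpotent surjections, to homotopy fiber products. Hence the lifts of $h$ over $\Lambda'$ are acted on simply transitively by the fiber of $V_0(\Lambda_0\oplus J_\Lambda)\to V_0(\Lambda_0)$. The linearization identifies this fiber with $DP(L\otimes J_\Lambda)$.

Thus the local lifts form a torsor under $DP(L\otimes\Oo\otimes_RJ)$. Define $ob(h)$ to be its class in $\HH^1(\Xx_R,L\otimes J)$. The cohomology of $X_{Hod}$ is free over $\cc[\lambda]$, so this group is $Q\otimes J$. The class is natural, and it vanishes exactly when the torsor has a section.

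The same construction works on the Betti side. There local lifts exist because $h$ is locally equivalent to its value at $x$. It also works for analytic stacks. If $R'$ is artinian and $h$ corresponds to $h_B$, then $\zeta_{\Vv}\circ h^{\rm an}\simeq h_B^{\rm an}\circ\zeta_X$. Both torsors therefore induce the torsor of analytic lifts of $h^{\rm an}$. The structure groups are matched by the comparison isomorphism of $L$, because $\zeta_{\Vv}$ respects the linearizations. So the classes agree under the isomorphism between Betti and de Rham cohomology.
\eop

As in any complete linear obstruction theory, the dual of the obstruction space generates the relations. We need this with its equivariance and its real structure.

\begin{proposition}\label{omega}
There is a surjection of coherent sheaves
$$
\omega:Q^*\otimes\Oo_{H_0}\longrightarrow\Kk_H/\Ii
$$
which lowers the $w$-degree by one and is equivariant for the second $\Gm$. At $\lambda=1$, it corresponds under $\zeta_{\Hh}$ to a real morphism on the Betti stack.
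\end{proposition}
{\em Proof:} We construct a section $\omega$ of $Q\otimes(\Kk_H/\Ii)$ such that
\begin{equation}\label{characterize}
ob(h)=(1\otimes\delta_h)(h^*\omega)
\end{equation}
for all admissible pairs. Take a chart $U$ of $H$ as in (\ref{chart}), and write $\Ii(U)=\hb/t\ha$. For an ideal $\hc$ with $\hb\subset\hc\subset\ha$, consider
\begin{equation}\label{universal}
\Phi/(t\hc,t^N)\longrightarrow\Phi/(t\ha,t^N)
\end{equation}
together with the tautological point of $H$. This is an admissible pair. By the Artin-Rees lemma, for $N\gg0$ its kernel is $t\ha/t\hc\cong\ha/\hc$, and $\delta$ is the natural projection onto this module.

For $\hc=\hb$ the obstruction class is an element $\omega_U\in Q\otimes(\ha/\hb)$, independent of $N\gg0$. Consider any admissible pair whose point factors through $U$. The map $\varphi$ in the proof of Lemma \ref{lifting} kills $t\hb$, so it defines a morphism to this pair from (\ref{universal}) with $\hc=\hb$. Naturality gives (\ref{characterize}) for $\omega_U$.

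Formula (\ref{characterize}) determines $\omega_U$, even if it is only imposed for artinian pairs. Indeed, we may replace $t^N$ in (\ref{universal}) by the $N$-th power of a maximal ideal. By Artin-Rees, the resulting pairs determine $\omega_U$ in the completion at that ideal. Consequently the $\omega_U$ glue to a section $\omega$. The class $ob$ is invariant under $\Gm^2$, while $\delta$ involves one multiplication by $t$. Uniqueness thus gives the stated degrees.

Let $\hc/\hb$ be the image of $\omega$ on $U$. For this $\hc$ the obstruction class of (\ref{universal}) vanishes. The point lifts, so $\delta=0$ and $\hc=\ha$. Hence $\omega$ is surjective.

In the same way we obtain $\omega_B$ on the complex Betti stack. Its characterization is invariant under complex conjugation, so it is real. By Lemma \ref{class}, its transport by $\zeta_{\Hh}$ satisfies (\ref{characterize}) for artinian pairs over $\lambda=1$. Algebraic and analytic charts have the same complete local rings, so this transport is $(\omega|_{\lambda=1})^{\rm an}$.
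\eop

\sechead{Degeneration: the proof of Theorem \ref{general}}

Write $\Ann_m=\Ann_m(H)$. The module $Q^*\otimes A$ is a split structure of shift $-1$. Since $P\to L_0$ is a morphism of Hodge structures, ${\bf A3}$ for $\Vv$ makes $A/IA$ a split structure of shift $0$. Composing $\omega$ with reduction modulo $t$ gives
$$
d_1:(Q^*\otimes A)[\lambda]\longrightarrow(A/IA)[\lambda].
$$
By (\ref{old}) its image is $\Ann_1/(IA)[\lambda]$.

The same recipe applied to $\omega_B$ gives a real map. The equivalence $\zeta_{\Hh}$ induces the linear comparison isomorphism on $P$, so by Proposition \ref{omega} the two maps agree at $\lambda=1$ after analytification. Hence they agree, and $d_1$ is real at $\lambda=1$. By Lemma \ref{weights} it comes from a morphism of Hodge structures. Therefore
$$
\Ann_1=\hj[\lambda],\qquad \ker d_1=M[\lambda],
$$
where $\hj\subset A$ is a real ideal stable under the Hodge decomposition, and $M$ is a split structure of shift $-1$. This proves ${\bf A3}$.

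By (\ref{old}) we may view $\Kk_H\cap t\Oo_H$ as a subsheaf of $\Kk_H/\Ii$, and $\omega$ maps $M[\lambda]$ onto it. Suppose that $\Ann_1=\cdots=\Ann_m$ for some $m\geq1$. Then (\ref{graded}) gives $\Kk_H\cap t\Oo_H=\Kk_H\cap t^m\Oo_H$. Following $\omega$ by division by $t^m$, we obtain
$$
d_{m+1}:M[\lambda]\longrightarrow(A/\hj)[\lambda]
$$
with image $\Ann_{m+1}/\Ann_m$. This map is real at $\lambda=1$ for the same reason as $d_1$, and it lowers the $w$-degree by $m+1\geq2$. By Lemma \ref{weights} it is zero. Thus ${\bf A1}$ holds by induction.

Constant maps give a morphism $V\to H$ over $S$, which preserves the zero sections over $S_0$. It pulls $\Ann_1(H)$ back into $\Ann_1(V)$. So ${\bf A2}$ for $\Vv$ implies ${\bf A2}$ for $\Hh$.

By (\ref{graded}), the graded pieces of the $t$-adic filtration of $\Oo_H$ are $A[\lambda]$ and copies of $(A/\hj)[\lambda]$. They have no $\lambda$-torsion. The ideal of $\lambda$-power torsion in $\Oo_H$ is therefore contained in $\bigcap t^m\Oo_H$, and by Krull's theorem it vanishes on a neighborhood of $H_0$. The canonical flat subfiltration \cite[Lemma 2]{KPS} is the closed substack defined by this ideal. It satisfies ${\bf Fl}$. It coincides with $H$ over $\lambda\neq0$ and near $H_0$, so it retains all the other data and axioms.
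\eop

{\em Remark:} Condition ${\bf Fl}$ for $\Vv$ was not used. Thus, subject to geometricity, the other five axioms define a class which is stable under $\uHom(X_M,-)$.

\parthead{Part II: Connected coefficients}

In this part $\Vv$ is a connected namhs. To prove Theorem \ref{connected} we must show that $H$ is geometric, and that it is flat over the $\lambda$-line where $t\neq0$.

\sechead{The tangent complex}

The morphism $V\to S$ is smooth \cite[Lemma 28]{KPS}. Let $\TT$ be its tangent complex. At a closed point the cohomology of $\TT$ consists of the Lie algebras of the homotopy groups, so $\TT$ is perfect of amplitude in $[-n,-1]$. Sections of $V$ exist \'etale locally on $S$, and by this bound they are smooth charts. Also $L_0=0$ and $\TT|_{V_0}=L\otimes\Oo$.

A complex on which $t$ acts has a Bockstein spectral sequence, whose $E_1$-term is the cohomology of the cone of $t$. In the equivariant case, $d_r$ raises the cohomological degree by one and lowers the $w$-degree by $r$. Suppose that $E_1^k$ is the Rees module of a split structure of shift $k$, and that the spectral sequence is real at $\lambda=1$. Lemma \ref{weights} then shows that $d_1$ comes from a morphism of Hodge structures and, inductively, that $d_r=0$ for $r\geq2$. We call this {\em the weight argument}.

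The homotopy sheaves of $V$ need not be representable along $t=0$. The next result moves this difficulty into a linear stack.

\begin{proposition}\label{factor}
There is a smooth, relatively connected morphism $V\to C$, where $C$ is the Dold-Puppe of a perfect complex on $S$, with the following property. For $i\geq2$ the sheaf $\Ee_i=\pi_i(V/C)$ is a vector bundle, and $\pi_i(V/S)$ is an extension of $\pi_i(C/S)$ by $\Ee_i$.
\end{proposition}
{\em Proof:} The Bockstein spectral sequence of the complex of sheaves $\TT$ has $E_1^{-i}=L_i[\lambda]$. It is real at $\lambda=1$ because $\zeta_{\Vv}$ identifies the analytic tangent complexes. By the weight argument, $d_1$ is given by constant maps $\beta:L_{i+1}\to L_i$, and $E_2=E_\infty$. Put $B_i=\beta(L_{i+1})$. At a general point of $S$, the cohomology of $\TT$ in degree $-i$ then has dimension
$$
e_i=\dim L_i-\dim B_i-\dim B_{i-1}.
$$

Choose projections $p_i:L_i\to B_i$. Let $\Theta=[\Oo\xrightarrow{t}\Oo]$, in degrees $-1$ and $0$. The linear map $V_0\to K(B_i,i)$ given by $p_i$ is a class in $\HH^i(V_0,B_i\otimes\Oo)=\HH^i(V,B_i\otimes\Theta)$. These classes define
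$$
V\longrightarrow C=DP\Bigl(\bigoplus_{i\geq1}B_i\otimes\Theta[i]\Bigr).
$$
On $V_0$, the tangent map induces $L_i\to B_i\oplus B_{i-1}$ in degree $-i$. Its first component is $p_i$. Compatibility with the Bockstein maps shows that its second component is $\pm\beta$. This map is surjective, with kernel of dimension $e_i$.

Thus the fibers of $\TT_{V/C}$ have cohomology of dimensions $e_i$ along $t=0$. Over $t\neq0$ we have $\TT_{V/C}=\TT$, and the dimensions are constant on the two orbits of $\Gm^2$. On the open orbit they are the $e_i$. On the orbit $\{t\neq0,\lambda=0\}$, semicontinuity places them between the generic values and the values at the origin, so they are again the $e_i$. Since $V$ is reduced, $\TT_{V/C}$ has locally free cohomology sheaves, all in negative degrees. In particular $V\to C$ and its diagonal are smooth. The fibers over closed points are nonempty, and they are connected because $p_1$ is surjective. So $V\to C$ is relatively connected.

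Locally the connecting map $\TT_{C/S}\to\TT_{V/C}[1]$ lies in a sum of copies of $Ext^1(\Oo/t,\Oo)=\Oo/t$. It vanishes at closed points by the surjectivity just proved, so it is locally zero. Hence $\TT$ is locally $\TT_{V/C}\oplus\TT_{C/S}$.

Finally, a vector sheaf $\Ee$ equals its own Lie algebra: multiplication by $\epsilon$ identifies $\Ee(R)$ with the kernel of $\Ee(R[\epsilon])\to\Ee(R)$. This holds for $\Oo$ and passes to kernels and cokernels. For $i\geq2$ the sheaves $\pi_i$ of our very presentable stacks therefore coincide with those of their tangent stacks. The assertions about $\pi_i$ follow.
\eop

\sechead{Geometricity}

\begin{proposition}\label{geometric}
The stack $H$ is geometric.
\end{proposition}
{\em Proof:} Let $V^{(i)}=\tau_{\leq i}(V/C)$, so that $V^{(0)}=C$ and $V^{(n)}=V$. For $i\geq2$ the map $V^{(i)}\to V^{(i-1)}$ is a torsor under $K(\Ee_i,i)$, so it is geometric, smooth and surjective. By \cite[Lemma 2.4]{geometricN} and descending induction, each $V^{(i)}$ is geometric. Thus $V^{(1)}\to C$ is a smooth algebraic gerbe of finite presentation, with affine stabilizers.

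Let $H^{(i)}$ be the stack of all morphisms from $X_{Hod}$ to $V^{(i)}$, relative to $S$. Then $H^{(0)}$ is the Dold-Puppe of a truncated perfect complex. For $i\geq2$, the fiber of $H^{(i)}\to H^{(i-1)}$ over a scheme $Z$ is the homotopy zero locus of a section of
$$
DP\bigl(\tau_{\leq0}(\RG(\Xx_Z/Z,\Ee_i)[i+1])\bigr).
$$
It is geometric, since the relative de Rham cohomology of a vector bundle is a perfect complex.

For $i=1$ the fiber is the stack of sections of a gerbe $\Yy\to\Xx_Z$. We use the theorem of Hall and Rydh \cite[Theorem 1.3]{HR}: Weil restriction along a proper flat morphism of finite presentation preserves the property of being a quasi-separated algebraic stack, locally of finite presentation, with affine stabilizers. So the sections $s$ of $\Yy$ over $X\times Z$ form such a stack. A section $s$ determines an extension of the formal groupoid of $\Xx_Z$ by the formal group of the smooth group $Aut(s)$. Descending $s$ to $\Xx_Z$ means splitting this extension. In characteristic zero, this is the same as splitting the extension of Lie algebroids. Linear splittings of an extension of vector bundles on $X\times Z$ are parametrized by an affine scheme of finite type, and compatibility with the bracket is a closed condition. It follows that $H^{(1)}$, and then $H^{(n)}$, is locally geometric.

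Next we show that $H\subset H^{(n)}$ is open. The condition is empty for $\lambda\neq0$, so we may restrict to $\lambda=0$. Over $t\neq0$, the stack $V|_{\lambda=0}$ is a product $T\times\Gm$. A faithful representation of the maximal reductive quotient of $\pi_1(T)$ gives a vector bundle on it. Extend this to a coherent sheaf $E$ on $V|_{\lambda=0}$ without $t$-torsion. (As for noetherian $1$-stacks, the direct image is a union of coherent subsheaves.) Our charts are \'etale over the $t$-line, so $E$ is a vector bundle.

We claim that a closed point $h$ is semistable if and only if the Higgs bundle $h^*E$ is semistable with vanishing Chern classes. For $t=0$ both conditions hold, since $\pi_1$ is unipotent. For $t\neq0$, every representation of $\pi_1(T)$ is an iterated extension of direct summands of tensor constructions on the chosen one. These operations preserve the class of semistable Higgs bundles with vanishing Chern classes \cite[\S 3]{hbls}. This proves the claim, and the condition on $h^*E$ is open.

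For constant connected coefficients the stack of semistable morphisms is geometric \cite[Proposition 25]{KPS}. Hence $H$ is of finite type over each of the four orbits in $S$. As in the proof of that proposition, finitely many charts then cover $H$.

It remains to check that $H$ is very presentable. Affineness of $\pi_1$ at closed points is a property of the fibers, which we have just discussed. The relative cohomology of $\Xx_Z/Z$ with coefficients in $\Ee_i$ consists of vector sheaves. So does the cohomology with coefficients in $\pi_i(C/S)$, which is $\HH^*(X)\otimes\pi_i(C/S)$. Vector sheaves are closed under kernels, cokernels and extensions \cite{relativeLie}. By Proposition \ref{factor} and the Postnikov tower of $V/S$, the $\pi_i(H)$ are vector sheaves for $i\geq2$.
\eop

\sechead{Formal completions}

To pass from $t=0$ to $t\neq0$ we need a comparison of the kind familiar between group cohomology and Lie algebra cohomology. Let $Y\to Z$ be a relatively connected geometric stack over an affine scheme, with a section $e$. Its completion along $e$ is the stack
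$$
\widehat Y(R)=Y(R)\times_{Y(R_{\rm red})}Z(R_{\rm red}).
$$

\begin{lemma}\label{vanest}
Let $K$ be a perfect complex on $Y$.
\newline
{\rm(a)} Each $\HH^j(\widehat Y,K)$ is a finite $\Oo(Z)$-module.
\newline
{\rm(b)} If $Z=\Spec\cc$ and $\pi_1(Y)$ is unipotent, then $\HH^j(Y,K)\to\HH^j(\widehat Y,K)$ is bijective.
\newline
{\rm(c)} If $Z=\Spec\cc$, then this map is injective.
\end{lemma}
{\em Proof:} Choose a smooth affine hypercovering $U_\bullet\to Y$ through which $e$ factors \cite[\S 4]{simplicial}. Its completion along $Z$ is a hypercovering of $\widehat Y$. The conormal bundles of $Z$ in $U_\bullet$ compute the cotangent complex $e^*{\bf L}_{Y/Z}$, which has amplitude in $[1,n]$. The powers of the ideal of $Z$ thus give a complete filtration of $\RG(\widehat Y,K)$, with graded pieces
$$
\Sym^k(e^*{\bf L}_{Y/Z})\otimes e^*K .
$$
These are perfect and lie in degrees $\geq k-c$ for a constant $c$. Only finitely many contribute to a given $\HH^j$, which proves (a).

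In (b), $K$ is a finite extension of shifts of $\Oo$, so we may take $K=\Oo$. For $Y=K(\Ga,i)$ use a simplicial vector space as $U_\bullet$. The two complexes are then the direct sum and the product of the $\Sym^k(\cc[-i])$. They agree because the $k$-th term lies in degree $ki$. A general $Y$ is a finite tower of principal $K(\Ga,i)$-fibrations $Y'\to Y''$. By the case just treated, the higher direct images of $\Oo$ along $Y'\to Y''$ are vector bundles, and they restrict to the higher direct images along $\widehat{Y'}\to\widehat{Y''}$. Induction and the Leray spectral sequence give (b).

For (c), let $Y^u\to Y$ be the torsor under the maximal reductive quotient of $\pi_1(Y)$. The Reynolds operator shows that $\HH^j(Y,K)\to\HH^j(Y^u,K)$ is injective. By (b) the target is $\HH^j(\widehat{Y^u},K)$, and the map factors through $\HH^j(\widehat Y,K)$.
\eop

\sechead{Formal constancy of the coefficients}

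Put $\Delta_N=\Spec\cc[\lambda]/\lambda^N$. For $t_0\neq0$, map $\Delta_N$ to $S$ by $t=t_0$. Let $T_N=V\times_S\Delta_N$ and $T=T_1$. By equivariance these are independent of $t_0$.

\begin{proposition}\label{constant}
For every $N$ there is an equivalence $T_N\simeq T\times\Delta_N$ over $\Delta_N$.
\end{proposition}
{\em Proof:} Let $\kappa\in\HH^1(V,\TT)$ be the Kodaira-Spencer class of $\partial/\partial\lambda$. Over $\lambda\neq0$ the second $\Gm$ trivializes the family in this direction. Hence $\kappa$ is killed by a power of $\lambda$.

The Bockstein spectral sequence of $\RG(V,\TT)$ starts with
$$
E_1^k=\HH^k(V_0,\TT)=(\Sym(L^*)\otimes L)^k[\lambda].
$$
Here $L_i^*$ is in degree $i$ and the symmetric algebra is taken in the graded sense. This is the Rees module of a split structure of shift $k$. To see that the spectral sequence is real at $\lambda=1$, complete the de Rham and Betti total stacks at their closed points over $t=0$. The equivalence $\zeta_{\Vv}$ identifies these completions and their tangent complexes. By Lemma \ref{vanest}(b), restriction to the completion is an isomorphism on $E_1$ on both sides. This identifies the de Rham and Betti spectral sequences, and on $E_1$ the identification is the one induced by the linearization.

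So the weight argument applies. Put $M=\HH^1(V,\TT)$. The exact couple embeds $M/tM$ in $E_1^1$. Since the higher differentials vanish, it embeds $t^mM/t^{m+1}M$ in $E_1^1/\operatorname{im}d_1$ for $m\geq1$. These modules have no $\lambda$-torsion. Consequently
$$
\kappa\in\bigcap_m t^mM.
$$

Choose an affine \'etale neighborhood $S'$ of the origin of $S$ over which $V$ has a section, and let $\widehat V$ be the completion along that section. By Lemma \ref{vanest}(a) and Krull's theorem, the image of $\kappa$ in $\HH^1(\widehat V,\TT)$ is killed by a function congruent to $1$ modulo $t$. After shrinking $S'$, this image is zero. The image of $S'$ in $S$ contains a point $(t_0,0)$ with $t_0\neq0$. For this $t_0$, the class $\kappa$ vanishes on $\widehat{T_N}$ for every $N$.

We now use the deformation theory of geometric stacks \cite[\S 8]{simplicial}. The flat deformations of a smooth stack across a square-zero extension with ideal $J$, if there are any, are classified by a torsor under $\HH^1(\TT\otimes J)$, functorially in the extension. Suppose $T_N\simeq T\times\Delta_N$. Then $T_{N+1}$ differs from the constant deformation by a class $\lambda^N\theta$, with $\theta\in\HH^1(T,\TT)$. The restriction of $\kappa$ to $T_N$ classifies the pullback of $T_{N+1}$ along
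$$
\cc[\lambda]/\lambda^{N+1}\longrightarrow\cc[\lambda,\epsilon]/(\lambda^N,\epsilon^2),\qquad\lambda\mapsto\lambda+\epsilon .
$$
This map takes the constant deformation to the constant one, and takes $\lambda^N$ to $N\lambda^{N-1}\epsilon$. Thus $\kappa|_{T_N}=N\lambda^{N-1}\theta$. Restricting to $\widehat{T_N}=\widehat T\times\Delta_N$, we find that $\theta$ vanishes on $\widehat T$. By Lemma \ref{vanest}(c), $\theta=0$. The proposition follows by induction.
\eop

\sechead{Flatness}

We use the following facts from \cite[\S\S 1--3]{hbls}. Semistable Higgs bundles with vanishing Chern classes form a neutral tannakian category. Its semisimple objects carry harmonic metrics. These give anticommuting differentials $D''=\overline\partial+\theta$ and $D'=\partial+\overline\theta$ on smooth forms, compatible with morphisms and tensor products. The inclusion of $(\ker D',D'')$ in the complex of all forms with differential $D''$ is a quasi-isomorphism \cite[Lemma 2.2]{hbls}.

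\begin{proposition}\label{flat}
Let $T$ be any connected geometric $n$-stack over $\cc$. The stack of semistable morphisms from $\Xx_{\Delta_N}$ to $T$, relative to $\Delta_N$, is flat over $\Delta_N$.
\end{proposition}
{\em Proof:} Let $h:X_{Dol}\to T$ be a closed point. We show that the formal completion at $h$ is a product with $\Delta_N$. In this proof all affine $\cc$-schemes are allowed as test objects.

Put $G=\pi_1(T)$. The tannakian group of the above category maps to $G$. Let $G'$ be its image, and let $\Gamma$ be the maximal reductive quotient of $G'$. Then $h$ factors through $T'=T\times_{BG}BG'$. In particular we get a $\Gamma$-torsor $\Sigma$ over $X_{Dol}$, whose associated Higgs bundles are semisimple.

Let $\Ff$ be the algebra of smooth forms with coefficients in the bundle of algebras associated to $\Sigma$ and $\Oo(\Gamma)$. We take this to be the union over finite dimensional subrepresentations. It has a $\Gamma$-action commuting with $D'$ and $D''$. The operator $D''+\lambda D'$ defines a holomorphic structure and an integrable $\lambda$-connection on each associated bundle. By GAGA, it extends $\Sigma$ to a torsor $\Sigma_N$ over $\Xx_{\Delta_N}$. By the Dolbeault lemma, the equivariant commutative dg algebra $\RG(\Sigma_N,\Oo)$ is
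$$
\bigl(\Ff[\lambda]/\lambda^N,\;D''+\lambda D'\bigr).
$$
This contains $\Bb=(\ker D',D'')\subset\Ff$ as a dg subalgebra, and $\Bb$ does not involve $\lambda$.

Let $\Spec\Bb$ be the affine stack of $\Bb$. Maps from a stack $Y$ to it are maps of commutative dg algebras $\Bb\to\RG(Y,\Oo)$, and $\RG(\Spec\Bb,\Oo)\simeq\Bb$ by To\"en \cite[Corollaire 2.2.3]{Toen}. The inclusion of $\Bb$ defines a morphism over $B\Gamma$,
$$
q:\Xx_{\Delta_N}\longrightarrow\Pi=(\Spec\Bb)/\Gamma .
$$
Write $q_0$ for its restriction to $X_{Dol}$. For a representation $E$ of $\Gamma$, the quasi-isomorphism quoted above gives
\begin{equation}\label{malcev}
q_0^*:\HH^*(\Pi,E)=(\HH^*(\Bb)\otimes E)^\Gamma\xrightarrow{\ \cong\ }\HH^*(X_{Dol},E).
\end{equation}

Filter the unipotent radical of $G'$ by its lower central series. Filter each $\pi_i(T')$, $i\geq2$, so that this radical acts trivially on the quotients. Then $T'\to B\Gamma$ becomes a finite tower of torsors under stacks $K(E,i)$, with $E$ a representation of $\Gamma$. By (\ref{malcev}), such a torsor over $\Pi$ has the same space of sections as its pullback to $X_{Dol}$. Going up the tower, we find a map $\Pi\to T'$ over $B\Gamma$ whose composition $g:\Pi\to T$ satisfies $g\circ q_0\simeq h$. The cohomology sheaves of $\TT_T|_{T'}$ are representations of $G'$. So $g^*\TT_T$ is a finite extension of shifts of representations of $\Gamma$, and (\ref{malcev}) holds for it as well.

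Let $R$ be a local artinian algebra over $\cc[\lambda]/\lambda^N$ with residue field $\cc$. Let $Def_h(R)$ be the space of extensions of $h$ to $\Xx_R$, and $Def_g(R)$ the space of extensions of $g$ to $\Pi\times\Spec R$. Composition with $q$ gives a natural map
$$
Def_g(R)\longrightarrow Def_h(R).
$$
Suppose $R'\to R$ is surjective with one-dimensional kernel. As $T$ is smooth, a fiber of $Def_g(R')\to Def_g(R)$ is the space of sections of a torsor under $DP(g^*\TT_T)$ over $\Pi$. The corresponding fiber for $Def_h$ is the space of sections of its pullback to $X_{Dol}$. These are equivalent by (\ref{malcev}). By induction on the length, $Def_g(R)\simeq Def_h(R)$.

Now $Def_g(R)$ depends only on the $\cc$-algebra $R$, and not on the element $\lambda\in R$. The completion at $h$ is therefore the product of $\Delta_N$ with the completion of the closed fiber. It has a formally smooth chart which is flat over $\Delta_N$, and this proves flatness at $h$.
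\eop

\begin{center}{\bf Conclusion: the proof of Theorem \ref{connected}}\end{center}

By Proposition \ref{geometric}, $\Hh$ is a linearized pre-namhs. Theorem \ref{general} gives all the axioms except ${\bf Fl}$, and gives ${\bf Fl}$ near $t=0$. Over $t\neq0$, the first $\Gm$ identifies $H$ with $H|_{t=t_0}\times\Gm$. By Propositions \ref{constant} and \ref{flat}, the restriction of $H|_{t=t_0}$ to $\Delta_N$ is flat for every $N$. The local criterion for flatness shows that $H|_{t=t_0}$ has no $\lambda$-torsion. Thus ${\bf Fl}$ holds everywhere.
\eop

\parthead{Part III: A counterexample}

The purity axioms see only the locus $t=0$, and the Betti structure sees only $\lambda\neq0$. When $\pi_0$ is nontrivial there can be closed substacks which miss both. We prove Theorem \ref{counter} by modifying a pure Hodge structure along such a substack.

Let $\Uu$ be a real Hodge structure of rank two with basis $e^{1,0},e^{0,1}$ of the indicated types. Put it in $w$-degree $1$ and homotopical degree $0$. It is a namhs, whose total space $U\to S$ is the Rees bundle. Writing a point as
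$$
a\,t\lambda^{-1}e^{1,0}+b\,t\,e^{0,1},
$$
we have $U=\Spec\cc[t,\lambda,a,b]$, and the function $tb$ is invariant under $\Gm^2$. The closed subscheme
$$
D=\{\lambda=0,\ tb=1\}\subset U
$$
is invariant and nonempty. It meets neither $\{t=0\}$ nor $\{\lambda\neq0\}$.

Let $K=[\Oo\to\Oo^2\to\Oo]$ be the Koszul complex of $(\lambda,tb-1)$ on $U$, in degrees $-2,-1,0$. Since both functions are homogeneous, $K$ is an equivariant perfect complex. Set
$$
V=DP(K)\longrightarrow U\longrightarrow S .
$$
This is a geometric $2$-stack, smooth over $S$. The map $V\to U$ is an equivalence outside $D$. We may therefore give $V$ the Betti structure, comparison and linearization of $\Uu$, and we call the result $\Vv$. Conditions ${\bf Str}$ and ${\bf MHC}$ are those of $\Uu$. By smoothness, ${\bf Fl}$ holds and all the annihilator ideals vanish. So $\Vv$ is a namhs.

We now compute $H$. The component in $U$ of a morphism $\Xx_Z\to V$ is constant along $X$. Over a closed point of $U$, the fiber of $V$ is either a point or $\cc\times K(\cc^2,1)\times K(\cc,2)$. Hence every morphism is semistable. The cohomology of $X_{Hod}$ is free over $\cc[\lambda]$, so
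$$
H=\prod_{j=0}^{2}DP\bigl(\HH^j(X)\otimes\tau_{\leq0}(K[-j])\bigr),
$$
the product being taken over $U$. This is the Dold-Puppe of a hemiperfect complex. It is geometric, and $\Hh$ is a linearized pre-namhs.

The factor with $j=2$ is the scheme
$$
Y=\{(u,z)\in U\times\HH^2(X,\cc):\ \lambda z=0,\ (tb-1)z=0\}.
$$
If $\dim X>0$ then $\HH^2(X,\cc)\neq0$. A nonzero linear form in $z$ is a nonzero function on $Y$, because $Y$ contains $D\times\HH^2(X,\cc)$. It is killed by $\lambda$. Its pullback to $H$ is still nonzero, since $H\to Y$ has a section. Thus $\Hh$ does not satisfy ${\bf Fl}$, which proves Theorem \ref{counter}.
\eop

\end{document}
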